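\documentclass[aip,cha,preprint,amsmath,amssymb]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\begin{document}

\title{Proof of a Persistence Transition in Coupled Circle Maps with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sonawane and Gade found in simulations that persistence describes the
transition from localized to spatiotemporal chaos in coupled sine circle maps
with delayed feedback. We prove that their lattice, with their local map and
feedback strength, has both an arrested and a spreading phase, and that
persistence separates the two. For coupling $0.16\le\epsilon\le0.2356$ and any
delay, every site outside a finite turbulent seed persists forever. For
$\epsilon$ near $0.4$ and any delay $\tau\ge160$, every such site loses
persistence, in a time linear in its distance from the seed. For random initial
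conditions and any delay, persistence saturates at a positive value for
$0.08\le\epsilon\le0.2356$, and the persistence of sharp domain walls undergoes
a transition between $0.2356$ and $0.238$. The threshold at which a laminar
region can be infected is exactly independent of the feedback. We also prove a
criterion for a gap in the spectrum of the Jacobian which holds for every delay.
\end{abstract}

\maketitle

\begin{quotation}
In a lattice of coupled maps, a patch of turbulence may stay where it is or may
invade its surroundings. Simulations suggest that the two cases can be told
apart by counting the sites which have never crossed a fixed point. We prove
such a statement for circle maps with feedback. At weak coupling, four quiet
sites can withstand any signal from their neighbors. At stronger coupling, a
long delay keeps newly excited sites from relaxing until they have passed the
excitation on.
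\end{quotation}

\section{Introduction}

Regular and irregular regions often coexist in spatially extended systems, and
coupled map lattices are among the simplest models of this
coexistence~\cite{kaneko}. A basic question is whether the irregular regions
spread. For coupled sine circle maps, Jabeen and Gupte found spreading and
non-spreading regimes separated by an \emph{infection line}, and associated the
line with an attractor-widening crisis~\cite{jg1,jg2}.

Menon, Sinha and Ray introduced local persistence for this lattice, as the
probability $P(t)$ that a site has not crossed the fixed point up to time
$t$~\cite{menon}. Sonawane and Gade added feedback with delay $\tau$ and proposed
$P$ as an order parameter for the transition from localized to spatiotemporal
chaos~\cite{sg}. They reported critical couplings $0.24097$, $0.2386$ and
$0.23847$ for $\tau=1,4,7$, along with scaling exponents. They also explained
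gaps in the spectrum of the Jacobian by first order perturbation theory, and
left open whether such gaps have a meaning for $\tau>1$. Persistence continues to
be used to identify arrested states in lattice models~\cite{joshi,bhoyar}.

The evidence for these transitions is numerical. Phase transitions have been
proved for lattices of expanding maps built to imitate probabilistic cellular
automata~\cite{gielis,bardet,demaere}. Pinning and propagation of fronts have
been proved for monotone bistable lattices~\cite{keener,fernandez,coutinho}. The
circle map lattice belongs to neither class. It has a stable laminar state, and
the reduction modulo one destroys monotonicity precisely in the turbulent
regions. We know of no earlier proof that it has a spreading transition.

In this work we prove that it has one, with the local map and feedback strength
of Ref.~\onlinecite{sg}. For a turbulent seed and a long delay, the density of
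sites that persist forever changes from one to zero as the coupling is raised.
For random initial conditions and every delay, we prove that $P(t)$ saturates up
to a coupling within $2.3\%$ of each of the three critical values above. We also
locate a transition in the persistence of domain walls to about $1\%$. We do not
prove that $P(t)$ itself tends to zero for uniformly random initial conditions,
and we do not derive the exponents.

Comparison with stationary profiles is a standard method for bistable
lattices~\cite{keener,coutinho}, and our traps play the role of blocking words in
cellular automata~\cite{kurka}. The new ingredient is control of the reduction
modulo one. When the feedback strength exceeds the winding number, a site cannot
wrap around the circle unless it was already excited $\tau$ steps earlier. A
front therefore runs ahead of the region in which monotonicity fails.

The paper is arranged as follows. Section II defines the model. In Section III we
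construct the arrested structures and find the infection threshold. Section IV
contains the two theorems on persistence. Section V treats the Jacobian, and
Section VI discusses what remains open.

\section{Model}

The local map is $f(x)=\omega+g(x)$, where
\begin{equation}
g(x)=x-\frac{k}{2\pi}\sin 2\pi x .
\end{equation}
Each site of $\mathbb Z$, or of a ring of $N\ge10$ sites, carries a variable
$x_i(t)\in[0,1)$. We write $g_i(t)=g(x_i(t))$ and $u_i(t)=1-g_i(t)$. The dynamics
of Ref.~\onlinecite{sg} is $x_i(t+1)=y_i(t+1)\bmod 1$, with
\begin{equation}
y_i(t+1)=\omega+(1-\epsilon-\delta)g_i(t)
+\frac\epsilon2\,[g_{i-1}(t)+g_{i+1}(t)]+\delta g_i(t-\tau).
\label{dyn}
\end{equation}
Here $\tau\ge0$ is an integer, $\epsilon,\delta\ge0$ and $\epsilon+\delta\le1$.
Unless stated otherwise, $k=1$ and $\omega=0.068$. The map $f$ then has a stable
fixed point $x^*=0.07026\ldots$ and an unstable one $x_u=1/2-x^*$. A site is
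\emph{laminar} if $|x_i-x^*|<0.001$ and \emph{turbulent} otherwise.

The function $g$ increases from $g(0)=0$ to $g(1)=1$. Thus $y_i$ is a
nondecreasing function of all its inputs, and $\omega\le y_i<1+\omega$. We say
that site $i$ \emph{resets} at time $t+1$ if $y_i(t+1)\ge1$. This happens if and
only if
\begin{equation}
(1-\epsilon-\delta)u_i(t)+\frac\epsilon2\,[u_{i-1}(t)+u_{i+1}(t)]
+\delta u_i(t-\tau)\le\omega .
\label{reset}
\end{equation}
A reset leaves the site at $x_i<\omega<x^*$. Upper bounds on $y_i$ always pass to
$x_i$, while lower bounds pass to $x_i$ when there is no reset. For $\delta=0.1$,
Eq.~(\ref{reset}) shows that
\begin{equation}
g_i(t-\tau)<0.32\quad\Longrightarrow\quad
\text{site $i$ does not reset at time $t+1$.}
\label{protect}
\end{equation}

An initial condition assigns to each site a \emph{history}
$x_i(-\tau),\dots,x_i(0)$. By \emph{random initial conditions} we mean that the
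histories of different sites are independent, and that they consist either of one
uniform random number repeated or of $\tau+1$ independent uniform numbers. A
history lies in an interval $J$ with probability $|J|^\nu$, where $\nu=1$ in the
first case and $\nu=\tau+1$ in the second.

No simulation is used below. The numerical inequalities are evaluations of
elementary functions, and the values needed most often are, to six places,
\[
\begin{array}{lll}
g(0.071)=0.002332,& g(0.09)=0.004721,& g(0.11)=0.008551,\\
g(0.3)=0.148635,& g(0.6)=0.693549,& g(0.75)=0.909155,\\
g(0.77)=0.927900,& g(0.8)=0.951365,& g(0.94)=0.998589.
\end{array}
\]

\section{Spatiotemporal Dynamics}

We begin with the structures that stop turbulence. Let $I$ be an interval of
sites. Take numbers $b_i\in[0,1)$ for $i\in I$, and boundary values $b_i\in[0,1]$
at the sites adjacent to $I$. We call $b$ a \emph{barrier} if
\begin{equation}
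\omega+(1-\epsilon)g(b_i)+\frac\epsilon2\,[g(b_{i-1})+g(b_{i+1})]\le b_i
\qquad(i\in I).
\label{barrier}
\end{equation}
This condition involves neither $\delta$ nor $\tau$.

\begin{lemma}
Suppose that the histories in $I$ lie below a barrier $b$, and that the adjacent
sites do not exceed their boundary values for $0\le t<t'$, where $t'\le\infty$.
Then up to time $t'$ no site of $I$ resets, and $x_i(t)\le b_i$ on $I$.
\end{lemma}

\noindent\emph{Proof.} Use induction on $t$. The current and the delayed value of
site $i$ are both at most $b_i$, and their weights in Eq.~(\ref{dyn}) add up to
$1-\epsilon$. Hence $y_i(t+1)\le b_i<1$. $\square$

When the boundary values equal $1$, the lemma asks nothing of the rest of the
lattice. For every $\epsilon\le0.2356$, the profile
\begin{equation}
(0.3,\ 0.09,\ 0.071,\ \dots,\ 0.071,\ 0.09,\ 0.3)
\label{trap}
\end{equation}
is a barrier with boundary values $1$. It may contain any number of entries
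$0.071$, including none, or it may be continued by $0.071$ to infinity on one
side. Indeed, at $\epsilon=0.2356$ the left side of Eq.~(\ref{barrier}) is less
than $0.29998$, $0.08968$ and $0.07090$ at the three kinds of site. It is affine
in $\epsilon$, and at $\epsilon=0$ the inequality reads $f(b_i)\le b_i$, which
holds on $[x^*,x_u]$. We call a block whose histories lie below the profile
(\ref{trap}) a \emph{trap}. The shortest trap has four sites.

Traps also hold their neighbors in place.

\begin{lemma}
Let $\epsilon\le0.2356$.
(a) If $\epsilon\ge0.08$, a single site between two traps, with history in
$[0.75,1)$, stays in $[0.75,1)$ forever.
(b) If $\epsilon\ge0.16$, a pair of sites between two traps, with histories in
$[0.94,1)$, stays in $[0.94,1)$ forever.
\end{lemma}

\noindent\emph{Proof.} In (a), Eq.~(\ref{reset}) fails because
$\epsilon[1-g(0.3)]>\omega$. By induction,
$y\ge\omega+(1-\epsilon)g(0.75)>0.76$. In (b), it fails because
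$(\epsilon/2)[1-g(0.3)]>\omega$, and
$y\ge\omega+(1-\epsilon/2)g(0.94)>0.948$. $\square$

Barriers give an exact criterion for infection. Consider the half-line $i\ge1$
with all histories equal to $x^*$, and replace $x_0(t)$ by an arbitrary signal in
$[0,1]$. We say that the half-line \emph{resists infection} if, for every signal,
all its sites stay in $[0,x_u]$ forever.

\begin{proposition}
Let $0<k\le1$ and $0<\omega<k/2\pi$. There is a number $\epsilon_*(\omega,k)$,
independent of $\delta$ and $\tau$, such that the half-line resists infection if
and only if $\epsilon\le\epsilon_*$. For $k=1$ and $\omega=0.068$,
\[
0.2356\le\epsilon_*<0.237 .
\]
\end{proposition}

\noindent\emph{Proof.} Consider the set of $\epsilon\in[0,1]$ for which there is a
barrier with $b_0=1$ and $b_i\in[x^*,x_u]$ for $i\ge1$. It is closed by
compactness, and the affine argument above shows that it is an interval
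$[0,\epsilon_*]$. Lemma 1 gives resistance on this interval.

Conversely, suppose that the half-line resists the signal $x_0\equiv1$. No site
resets, since $y_i\le x_u+[1-g(x_u)]/2<1$. We have $x_i(1)\ge x_i(0)$, so by
monotonicity each $x_i(t)$ is nondecreasing in $t$. The limit satisfies
Eq.~(\ref{barrier}) with equality, and hence $\epsilon\le\epsilon_*$.

The lower bound on $\epsilon_*$ comes from the profile (\ref{trap}). For the upper
bound, differentiation gives, for $k=1$ and $\epsilon<1/2$,
\begin{equation}
M(\epsilon)\equiv\max_{0\le x\le1/2}[x-(1-\epsilon)g(x)]
=\frac1{2\pi}\left[\epsilon\arccos\frac{-\epsilon}{1-\epsilon}
+\sqrt{1-2\epsilon}\right].
\label{M}
\end{equation}
At $i=1$, Eq.~(\ref{barrier}) requires
$M(\epsilon)\ge\omega+(\epsilon/2)[1+g(x^*)]$. At $\epsilon=0.237$ the left side
is less than $0.1866$ and the right side exceeds $0.1867$. $\square$

An exponential distribution of turbulent lengths was observed in
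Ref.~\onlinecite{sg}. It follows from the same structures.

\begin{proposition}
Take random initial conditions on $\mathbb Z$ and $0.16\le\epsilon\le0.2356$. Let
$T_l(t)$ be the probability that $l$ given consecutive sites are all turbulent at
time $t$. There are $c,C>0$ such that $e^{-Cl}\le T_l(t)\le e^{-cl}$ for all
$l\ge5$ and $t\ge2$.
\end{proposition}

\noindent\emph{Proof.} Consider traps whose histories also lie above $x^*$. Their
sites never fall below $\omega$. The center of such a trap of length five
therefore stays between $\omega+g(\omega)>0.07$ and $0.071$, and is laminar
forever. Each of $\lfloor l/5\rfloor$ disjoint blocks is such a trap independently,
with a fixed positive probability. This gives the upper bound.

For the lower bound, cover the $l$ sites and a bounded margin by such traps of
length four, alternating with single sites as in Lemma 2(a). This event has
probability at least $e^{-Cl}$. On it, the traps that meet the $l$ sites stay
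above $x^*$. For $t\ge1$ their end sites exceed $\omega+0.08\,g(0.75)>0.14$. For
$t\ge2$ their inner sites exceed $x^*+0.08\,[g(0.14)-g(x^*)]>x^*+0.001$. Thus all
$l$ sites are turbulent. $\square$

\section{Persistence as an Order Parameter}

A site is \emph{persistent} up to time $t$ if $x_i(s)-x^*$ keeps its sign for
$0\le s\le t$. We first consider random initial conditions and then a seed in a
laminar background.

\subsection{Random initial conditions}

Let $P(t)$ be the probability that a given site is persistent up to time $t$. To
follow the boundaries of localized domains, we also define for $h\ge0.75$ the
\emph{wall persistence}
\begin{equation}
W_h(t)={\rm Prob}\{x_0(s)\ge h\ \text{and}\ x_1(s)\le x_u\ \text{for all}\
0\le s\le t\}.
\end{equation}
The upper site of such a wall is persistent, so $W_h(t)\le P(t)$.

\begin{theorem}
The following hold for every $\tau$, every $\delta\le1-\epsilon$ and every lattice
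size.

(a) If $0.08\le\epsilon\le0.2356$, then $P(t)\ge10^{-7\nu}$ for all $t$.

(b) If $0.16\le\epsilon\le0.2356$ and $h\le0.94$, then $W_h(t)\ge10^{-9\nu}$ for
all $t$.

(c) Let $(h,\epsilon_h)$ be one of $(0.94,\,0.238)$, $(0.8,\,0.256)$ and
$(0.75,\,0.274)$. If $\epsilon_h\le\epsilon\le0.89$, then $W_h(t)=0$ for
$t\ge10^4(\tau+1)$. In fact no initial condition produces a wall that lasts this
long.
\end{theorem}

\noindent\emph{Proof.} Two given disjoint blocks of four sites are both traps with
probability $(0.3\times0.09)^{4\nu}$. The structures of Lemma 2(a) and 2(b) thus
occur at a given place with probabilities $(0.25\times0.027^4)^\nu$ and
$(0.06^2\times0.027^4)^\nu$. This proves (a) and (b).

For (c), put
\[
G(x)=\omega+(1-\epsilon)g(x)+\frac\epsilon2 g(h),\qquad
\kappa=\min_{0\le x\le x_u}[G(x)-x].
\]
Since $g(h)/2>g(x_u)$, the number $\kappa$ increases with $\epsilon$. At
$\epsilon=\epsilon_h$ we have $\kappa\ge\omega+\epsilon g(h)/2-M(\epsilon)$, and
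Eq.~(\ref{M}) gives
\[
\begin{array}{c|c|c|c}
h&\epsilon_h&\omega+\epsilon_h g(h)/2&M(\epsilon_h)\\ \hline
0.94&0.238&>0.18683&<0.18675\\
0.8&0.256&>0.18977&<0.18950\\
0.75&0.274&>0.19255&<0.19238
\end{array}
\]
Hence $\kappa>8\times10^{-5}$ in all cases.

Suppose that the wall lasts up to time $t$. Site $1$ does not reset at times
$\tau+1,\dots,t$, because $(1-\epsilon)[1-g(x_u)]>\omega$. Assume that
$x_1(s)\ge m\kappa$ for $m(\tau+1)\le s\le t$, as is true for $m=0$. Then
Eq.~(\ref{dyn}) gives $x_1(s)\ge G(m\kappa)\ge(m+1)\kappa$ for
$(m+1)(\tau+1)\le s\le t$. If $t\ge10^4(\tau+1)$, we obtain $x_1(t)>0.8$, which
contradicts $x_1(t)\le x_u$. $\square$

Thus $W_{0.94}(\infty)$ passes from a positive value to zero between
$\epsilon=0.2356$ and $0.238$, for every delay. Part (a) shows that a power law or
exponential decay of $P(t)$ is impossible throughout
$0.08\le\epsilon\le0.2356$.

\subsection{Growth from a seed}

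Breaking one wall does not by itself imply invasion. The upper site may reset
before its neighbor is fully excited, and the neighbor may then relax. We now show
that a long delay prevents this.

An initial condition on $\mathbb Z$ is a \emph{seed} if $x_i(0)\in[0.77,1)$ on a
finite block of at least four consecutive sites, and all other initial values lie
in $(x^*,0.071]$. The latter include the values of the block at negative times.

\begin{theorem}
Let $\delta=0.1$, and start from any seed.

(a) If $0.16\le\epsilon\le0.2356$, then for every $\tau$ all sites outside the
block stay in $(x^*,0.3]$ forever.

(b) There is an open interval containing $0.4$ such that, for $\epsilon$ in this
interval and every $\tau\ge160$, the site at distance $j\ge1$ from the block
resets, and so crosses $x^*$, by time $32j+\tau+9$.

The density of sites that persist forever is therefore $1$ in case (a) and $0$ in
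case (b).
\end{theorem}

\noindent\emph{Proof of (a).} The two half-lines outside the block are traps. By
Eq.~(\ref{protect}), no site resets up to time $\tau$. Until then the block stays
at or above $0.77$, since $\omega+(0.9-\epsilon/2)g(0.77)>0.79$. The end sites of
the block never reset, as in Lemma 2(b). After time $\tau$ their delayed values
are also at least $0.77$, and $\omega+(1-\epsilon)g(0.77)>0.77$, so they stay in
$[0.77,1)$ forever. By induction all inputs of the outside sites exceed $x^*$, and
hence so do these sites. $\square$

\medskip
\noindent\emph{Proof of (b).} We work at $\epsilon=0.4$, where
\[
y_i(t+1)=0.068+0.5\,g_i(t)+0.2\,[g_{i-1}(t)+g_{i+1}(t)]+0.1\,g_i(t-\tau).
\]
The argument uses a finite list of numerical inequalities, which depends on neither
$j$ nor $\tau$. Each of them holds strictly, so the argument remains valid for
nearby $\epsilon$. By reflection it is enough to treat the right side of the
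block, which we take to end at site $0$. For $j\ge1$ let $t_j$ be the first time
at which $x_j\ge0.6$, and set $t_j=0$ for $j\le0$.

\emph{Step 1: the lattice ahead of the front is quiet.} The profile
$(0.3,0.11,0.11,\dots)$ is a barrier with boundary value $0.6$, since the left
side of Eq.~(\ref{barrier}) is less than $0.298$ at its first site and less than
$0.105$ at the others. By Lemma 1, or by the initial condition if $j=0$,
\begin{equation}
x_{j+1}(s)\le0.3,\qquad x_i(s)\le0.11\quad(i\ge j+2),\qquad
\text{for } s\le t_j,\ j\ge0 .
\label{ahead}
\end{equation}
In particular $t_{j+1}>t_j$ whenever $t_j$ is finite. All values at negative times
are at most $0.071$. Hence, for every $i$,
\begin{equation}
x_i(s)\le0.3\ \text{ if } s<t_{i-1},\qquad
x_i(s)\le0.11\ \text{ if } s<t_{i-2}.
\label{past}
\end{equation}

\emph{Step 2: the front advances.} Call four consecutive sites a \emph{core} if
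their values are at least $(0.6,0.77,0.77,0.6)$. A core remains a core as long as
none of its sites resets, because
\[
0.068+0.5\,g(0.6)+0.2\,g(0.77)>0.6003,\qquad
0.068+0.7\,g(0.77)+0.2\,g(0.6)>0.856 .
\]
Repeating the second estimate with $0.856$ in place of $0.77$ shows that, from the
second step on, the two inner sites exceed $0.89$ and so have $g>0.99$.

We prove by induction on $j\ge0$ that $t_j\le t_{j-1}+32$ and that sites
$j-3,\dots,j$ form a core at time $t_j$. This holds for $j=0$. Assume it up to
$j$. For $t\le t_j+31$ we have $t-\tau<t_j-128\le t_{j-4}$. By
Eqs.~(\ref{past}) and (\ref{protect}), no site $i\ge j-3$ resets up to time
$t_j+32$. The core therefore survives until then, and for $t_j+2\le t\le t_j+31$,
\begin{align*}
x_j(t+1)&\ge0.266+0.5\,g_j(t)+0.2\,g_{j+1}(t),\\
x_{j+1}(t+1)&\ge0.068+0.5\,g_{j+1}(t)+0.2\,g_j(t).
\end{align*}
At time $t_j+2$ we have $x_j\ge0.6$ and $x_{j+1}\ge0.068+0.2\,g(0.6)>0.2$. We apply
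the two inequalities repeatedly and round down. The resulting lower bounds on
$(x_j,x_{j+1})$ at times $t_j+2,\dots,t_j+32$, in thousandths and read by rows,
are
\[
\begin{array}{cccccccc}
(600,200)&(622,231)&(646,250)&(670,267)&(692,284)&(712,300)&(729,315)&(743,329)\\
(754,342)&(764,354)&(772,366)&(780,377)&(787,388)&(793,398)&(799,408)&(805,418)\\
(811,428)&(816,438)&(822,449)&(828,460)&(834,471)&(840,483)&(846,495)&(852,508)\\
(858,521)&(865,535)&(872,549)&(878,563)&(885,577)&(891,591)&(897,604).&
\end{array}
\]
Thus $t_{j+1}\le t_j+32$.

To obtain the next core, it remains to show that $x_j(t_{j+1})\ge0.77$. For
$t_j\le t<t_{j+1}$ we have $x_{j+2}(t)\le0.3$ and $x_{j+1}(t-\tau)\le0.11$, so
\[
x_{j+1}(t+1)<0.2986+0.5\,g_{j+1}(t).
\]
At $t=t_{j+1}-1$ this gives $g_{j+1}>0.6>g(0.55)$, so that $x_{j+1}>0.55$. By
Eq.~(\ref{ahead}) this time is later than $t_j$, and we may apply the inequality
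once more. We obtain
\begin{equation}
g_{j+1}(t_{j+1}-1)>0.6,\qquad g_{j+1}(t_{j+1}-2)>0.5 .
\label{rise}
\end{equation}
Consequently
\begin{align*}
x_j(t_{j+1}-1)&\ge0.068+0.5\,g(0.6)+0.2\,[g(0.77)+0.5]>0.7,\\
x_j(t_{j+1})&\ge0.068+0.5\,g(0.7)+0.2\,[g(0.77)+0.6]>0.79 .
\end{align*}
This completes the induction. In particular $t_j\le32j$.

\emph{Step 3: the next site lags behind.} Fix $j\ge1$. For
$t_j-1\le t\le t_j+6$ we have $t-\tau<t_{j-2}$, so the delayed values of sites
$j$, $j+1$ and $j+2$ are at most $0.11$. As long as $x_{j+1}$ has not exceeded
$0.402$, Eq.~(\ref{ahead}) gives $x_{j+3}\le0.11$. The bound $x_{j+2}\le0.15$,
which holds at time $t_j-1$, is then preserved, because
\[
0.068+0.5\,g(0.15)+0.2\,g(0.402)+0.3\,g(0.11)<0.144 .
\]
It follows that
\begin{align*}
x_j(t+1)&\le0.269+0.5\,g_j(t)+0.2\,g_{j+1}(t),\\
x_{j+1}(t+1)&\le0.074+0.5\,g_{j+1}(t)+0.2\,g_j(t).
\end{align*}
Rounding up now, we find these upper bounds at time $t_j+n$, in thousandths:
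\[
\begin{array}{c|ccccccccc}
n&-1&0&1&2&3&4&5&6&7\\ \hline
x_j&600&646&682&712&736&755&770&783&795\\
x_{j+1}&300&288&296&312&330&349&367&385&402
\end{array}
\]
Since $g(0.402)<0.311$, this and Eq.~(\ref{ahead}) show that $g_i(s)<0.32$ for all
$i>j$ and $s\le t_j+7$. Put $\sigma=t_j+\tau$. By Eq.~(\ref{protect}), no site
$i>j$ resets up to time $\sigma+8$.

\emph{Step 4: site $j$ resets.} Suppose that it does not reset up to time
$\sigma+9$. Sites $j,\dots,j+3$ form a core at time $t_{j+3}\le t_j+96$, and none
of them resets up to time $\sigma+8$. For $\sigma-2\le t\le\sigma+8$ we therefore
have $x_j\ge0.6$ and $g_{j+1},g_{j+2}>0.99$, and hence
\begin{equation}
x_j(t+1)\ge0.266+0.5\,g_j(t)+0.2\,g_{j-1}(t)+0.1\,g_j(t-\tau).
\label{echo}
\end{equation}
The delayed values are known from Step 2. By Eq.~(\ref{rise}), $g_j(t-\tau)$
exceeds $0.5$ at $t=\sigma-2$ and $0.6$ at $t=\sigma-1$. For
$\sigma\le t\le\sigma+8$, the core that formed at time $t_j$ gives
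$x_j(t-\tau)\ge0.6$ and $x_{j-1}(t-\tau)\ge0.77$.

Dropping the term $g_{j-1}$ in Eq.~(\ref{echo}), we find that $x_j$ exceeds
$0.66$, $0.72$, $0.773$ and $0.8$ at times $\sigma-1,\dots,\sigma+2$. It then stays
above $0.8$ up to time $\sigma+8$. For $\sigma+3\le t\le\sigma+8$ it follows that
$x_{j+1}(t)>0.068+0.7(0.99)+0.2(0.95)>0.95$, so that $u_{j+1}(t)<0.001$.

We claim that $g_{j-1}(t)\ge0.86$ for some $t$ in $[\sigma+3,\sigma+8]$. If not,
Eq.~(\ref{reset}) forbids a reset of site $j-1$ at times $\sigma+4,\dots,\sigma+8$,
since $0.5(0.14)>\omega$. At each of these steps,
\[
x_{j-1}(t+1)\ge0.068+0.5\,g_{j-1}(t)+0.2\,g(0.8)+0.1\,g(0.77)
>0.35+0.5\,g_{j-1}(t).
\]
The five successive values exceed $0.35$, $0.46$, $0.56$, $0.65$ and $0.73$. As
$g(0.73)>0.88$, this proves the claim.

At such a time $t$ we have $x_{j-1}(t)>0.706$. The general bound
$x_{j-1}(t)\le0.568+0.5\,g_{j-1}(t-1)$ then gives $g_{j-1}(t-1)>0.276$. By
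Eq.~(\ref{echo}),
\[
x_j(t)\ge0.266+0.5\,g(0.8)+0.2(0.276)+0.1\,g(0.6)>0.866,
\]
so $u_j(t)<0.016$. The left side of Eq.~(\ref{reset}) at site $j$ is now at most
\[
0.5(0.016)+0.2(0.14+0.001)+0.1(0.307)=0.0669<\omega .
\]
Site $j$ therefore resets at time $t+1\le\sigma+9$, contrary to our assumption.
Since $\sigma\le32j+\tau$, the theorem follows. $\square$

\section{Stability Analysis}

On a ring of $N$ sites, the one-step Jacobian $J$ has size $N(\tau+1)$. For
$\tau>1$ it can have complex eigenvalues, which is the obstacle noted in
Ref.~\onlinecite{sg}. We show that it still has a distinguished set of $N$ real
eigenvalues, in which a gap can be established without perturbation theory.

Let $\tau\ge1$ and $\delta>0$. Let $D$ and $D'$ be the diagonal matrices of the
slopes $f'(x_i(t))$ and $f'(x_i(t-\tau))$, which we assume positive. For $k=1$ this
only excludes the value $x_i=0$. Let $K$ be the symmetric matrix with diagonal
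entries $1-\epsilon-\delta$ and nearest neighbor entries $\epsilon/2$. Its spectrum
lies in $[1-\delta-2\epsilon,\,1-\delta]$.

\begin{theorem}
(a) $J$ has exactly $N$ positive eigenvalues $\Lambda_1\ge\dots\ge\Lambda_N$,
counted with multiplicity. Every non-real eigenvalue has $|\arg\lambda|>\pi/\tau$.

(b) Suppose that both slopes are at least $d_+$ at $m$ sites and at most $d_-$ at
the other sites, where $0<m<N$ and $(1-\delta-2\epsilon)d_+>(1-\delta)d_-$. Then
\[
\Lambda_m\ge\lambda_+>\lambda_-\ge\Lambda_{m+1},
\]
where $\lambda_\pm$ are the positive solutions of
\[
\lambda_+=d_+(1-\delta-2\epsilon+\delta\lambda_+^{-\tau}),\qquad
\lambda_-=d_-(1-\delta+\delta\lambda_-^{-\tau}).
\]
\end{theorem}

\noindent\emph{Proof.} We use the diagonal symmetrization of Ref.~\onlinecite{sg},
together with a min-max argument of the kind familiar for nonlinear eigenvalue
problems~\cite{voss}. Linearizing Eq.~(\ref{dyn}) and conjugating by $D^{1/2}$
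gives
\[
\det(\lambda-J)=\lambda^{N\tau}\det[\lambda-H(\lambda)],\qquad
H(\lambda)=D^{1/2}KD^{1/2}+\delta\lambda^{-\tau}D'.
\]
For $\lambda>0$, the matrix $H(\lambda)$ is symmetric and decreasing in $\lambda$.
Its eigenvalues $\mu_1(\lambda)\ge\dots\ge\mu_N(\lambda)$ are continuous and
decreasing, and tend to $+\infty$ as $\lambda\to0$. Each equation
$\mu_n(\lambda)=\lambda$ thus has exactly one positive solution $\Lambda_n$. By
Rellich's theorem~\cite{kato}, the eigenvalues of a real analytic symmetric family
can locally be labeled analytically. Each factor $\lambda-\mu(\lambda)$ then has
derivative at least $1$, so the count of multiplicities is correct.

If $\lambda=re^{i\theta}$ is an eigenvalue with $0<\theta<\pi$, take a unit vector
$v$ with $H(\lambda)v=\lambda v$. The imaginary part of
$\lambda=\langle v,H(\lambda)v\rangle$ reads
\[
r\sin\theta=-\delta r^{-\tau}\langle v,D'v\rangle\sin\tau\theta .
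\]
This is impossible for $\theta\le\pi/\tau$, which proves (a).

For (b), let $\lambda>0$. On unit vectors supported on the $m$ sites,
$\langle v,Hv\rangle\ge d_+(1-\delta-2\epsilon+\delta\lambda^{-\tau})$. On those
supported on the other sites,
$\langle v,Hv\rangle\le d_-(1-\delta+\delta\lambda^{-\tau})$. By the min-max
principle these are a lower bound for $\mu_m(\lambda)$ and an upper bound for
$\mu_{m+1}(\lambda)$. The first bound is strictly larger than the second for all
$\lambda>0$, and the result follows. $\square$

The hypothesis is met by actual localized orbits. Take $\delta=0.1$ and
$0.16\le\epsilon\le0.2356$, and fill the ring with traps of arbitrary lengths
separated by pairs as in Lemma 2(b). For $t\ge1$ the end sites of the traps lie in
$[0.147,0.3]$, where $f'>0.39$. All other sites lie in $[\omega,0.09]$ or
$[0.94,1)$, where $f'<0.156$. Since $(0.9-2\epsilon)(0.39)>0.9(0.156)$, the gap is
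open at all times $t>\tau$, for every delay. The number of eigenvalues above it
equals the number of domain walls.

\section{Discussion}

We have proved that coupled sine circle maps with feedback have an arrested phase
and a spreading phase. For a seed and a long delay, persistence as defined in
Refs.~\onlinecite{menon,sg} takes the values one and zero in these phases. For
random initial conditions, both the saturation of $P(t)$ and the transition in wall
persistence hold for every delay. The infection threshold $\epsilon_*$ is fixed by
a stationary problem from which the feedback drops out. This suggests a reason why
the critical couplings of Ref.~\onlinecite{sg} depend so weakly on $\tau$.

Several questions remain open. We have not shown that $P(t)\to0$ for random initial
conditions, where a front must cross regions that have been excited before. Nor
have we shown that the measured critical coupling equals $\epsilon_*$, or that the
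motion behind the front is chaotic. Theorem 2(b) concerns delays longer than those
simulated in Ref.~\onlinecite{sg} and couplings well above $\epsilon_*$, and its
constants have not been optimized. Extending it to short delays and to couplings
near $\epsilon_*$ would require control of fronts that are interrupted by resets.
The same control seems necessary for a derivation of the persistence exponent.

\begin{thebibliography}{99}
\bibitem{kaneko} K. Kaneko (ed.), \emph{Theory and Applications of Coupled Map
Lattices} (Wiley, New York, 1993).
\bibitem{jg1} Z. Jabeen and N. Gupte, Phys. Rev. E \textbf{74}, 016210 (2006).
\bibitem{jg2} Z. Jabeen and N. Gupte, ``The dynamical origin of the universality
classes of spatiotemporal intermittency,'' arXiv:0810.2376.
\bibitem{menon} G. I. Menon, S. Sinha and P. Ray, Europhys. Lett. \textbf{61}, 27
(2003).
\bibitem{sg} A. R. Sonawane and P. M. Gade, ``Dynamic phase transition from
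localized to spatiotemporal chaos in coupled circle map with feedback,''
arXiv:1101.4756.
\bibitem{joshi} D. D. Joshi, T. R. Sharma and P. M. Gade, ``Pattern formation in
excitable neuronal maps,'' arXiv:2601.21671.
\bibitem{bhoyar} P. D. Bhoyar and P. M. Gade, ``Zigzag ordering, defects, and
anomalous relaxation in antiferromagnetic Kuramoto lattices,'' arXiv:2607.15911.
\bibitem{gielis} G. Gielis and R. S. MacKay, Nonlinearity \textbf{13}, 867 (2000).
\bibitem{bardet} J.-B. Bardet and G. Keller, ``Phase transitions in a piecewise
expanding coupled map lattice with linear nearest neighbour coupling,''
arXiv:math/0605501.
\bibitem{demaere} A. de Maere, ``Phase transition and correlation decay in coupled
map lattices,'' arXiv:0906.3017.
\bibitem{keener} J. P. Keener, SIAM J. Appl. Math. \textbf{47}, 556 (1987).
\bibitem{fernandez} B. Fernandez, ``Existence and stability of steady fronts in
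bistable CML,'' arXiv:patt-sol/9511001.
\bibitem{coutinho} R. Coutinho and B. Fernandez, ``Fronts and interfaces in
bistable extended mappings,'' arXiv:patt-sol/9805006.
\bibitem{kurka} P. K\r{u}rka, Ergod. Th. Dynam. Sys. \textbf{17}, 417 (1997).
\bibitem{voss} H. Voss and B. Werner, Math. Meth. Appl. Sci. \textbf{4}, 415 (1982).
\bibitem{kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer,
Berlin, 1966), Chap.~II, Sec.~6.
\end{thebibliography}

\end{document}
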